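\documentclass[12pt]{amsart}

\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\title[Reducible manifolds and cocompact groups of homotheties]{A short proof of the splitting theorem for reducible manifolds with a cocompact group of homotheties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Homothety group, reducible holonomy, de Rham decomposition, locally conformally product structure}
\subjclass[2020]{53C29, 53C12, 53C18}

\begin{abstract}
We give a short elementary proof that an incomplete, non-flat, simply-connected Riemannian manifold with reducible holonomy and a cocompact group of homotheties is the product of a Euclidean space and an irreducible manifold. The theorem is due to Matveev and Nikolayevsky for analytic metrics and to Kourganoff for smooth ones. Our proof covers the smooth case. It uses only the local de Rham decomposition, the triangle inequality and Dini's theorem.
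\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A \emph{homothety} of a Riemannian manifold $(\tilde M,g)$ is a diffeomorphism $\phi$ with $\phi^*g=\lambda_\phi^2\,g$ for a constant $\lambda_\phi>0$. We call a group $G$ of homotheties \emph{cocompact} if the $G$-translates of some compact set cover $\tilde M$; this is the same as compactness of $\tilde M/G$. Throughout, manifolds are connected and metrics are smooth.

Incomplete manifolds with such a group arise as universal covers of closed manifolds carrying a closed, non-exact Weyl connection \cite{BM}, or a Finsler metric which is conformally Berwald locally but not globally \cite{MN2}. Belgun and Moroianu \cite{BM} conjectured that these covers are always flat or irreducible. The following example of Matveev and Nikolayevsky \cite{MN1} shows that there is a third possibility.

\begin{example}\label{ex1}
Equip $\R^2\times\R_{>0}$ with the metric $g=dx^2+z^4dy^2+dz^2$. Choose $\lambda>1$ so that $\operatorname{diag}(\lambda,\lambda^{-1})$ preserves a lattice in the $(x,y)$-plane. The lattice translations and the map $(x,y,z)\mapsto(\lambda x,\lambda^{-1}y,\lambda z)$ generate a cocompact group of homotheties which acts freely and discretely. The manifold is the product of a line and an incomplete surface of curvature $-2/z^2$.
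\end{example}

A complete Euclidean factor, as in this example, is always present.

\begin{theorem}[\cite{MN2,Ko}]\label{thm:main}
Let $(\tilde M,g)$ be a simply-connected Riemannian manifold which is incomplete, is not flat, and has reducible holonomy. If it admits a cocompact group $G$ of homotheties, then it is isometric to $\R^k\times N$, where $\R^k$ is the Euclidean space of dimension $k\ge1$ and $N$ is an incomplete, non-flat manifold with irreducible holonomy.
\end{theorem}

In \cite{MN2,Ko} the action is assumed to be free and discrete; we do not need this. The splitting was first obtained by Matveev and Nikolayevsky \cite{MN2} for real-analytic $g$. They study shortest geodesics to the metric boundary by methods going back to Fried \cite{Fr}, and conclude with a theorem of Ponge and Reckziegel \cite{PR}. Kourganoff \cite[Theorem~1.5]{Ko} removed the analyticity assumption, and his statement includes the irreducibility of $N$. He shows that a transversely similar foliation of a closed manifold is transversely flat or Riemannian. This requires control of the domains of long compositions in the holonomy pseudogroup, a limit argument giving uniform equicontinuity, and a theorem that turns equicontinuity into an invariant transverse metric. Flamencourt and Zeghib \cite{FZ} gave a more conceptual version of that proof, in which the holonomy is linearized by means of a Haefliger structure. Both \cite{Ko} and \cite{FZ} contain results on general foliations which we do not reprove.

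\vspace{1ex}
The contribution of this note is a direct proof of Theorem~\ref{thm:main}. We borrow three ideas. Our function $\rho$ is a variant of the distance to the metric boundary used in \cite{Fr,BM,MN2}. The use of the norm of the curvature to fix a scale is classical; see \cite{FT,Ko}. The set $U$ of Section~\ref{s:pf1} is a version of the equicontinuity domain of \cite{Ko,FZ}, and the plan of exhausting the manifold by an open-and-closed argument comes from those papers.

The new ingredient is Lemma~\ref{l:conv}. It says that the classical Lipschitz regularization of a function (its inf-convolution with the distance) preserves constancy along the leaves of a parallel foliation, at least where the regularized function is small. Combined with Dini's theorem, this local fact replaces the analysis of geodesics in \cite{MN2} and of holonomy pseudogroups in \cite{Ko,FZ}. No global splitting theorem is quoted. For analytic metrics the main step can be shortened further; see the Remark at the end.

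\section{Proof of Theorem~\ref{thm:main}}
\label{s:proof}

\subsection{Plan of proof}
\label{s:plan}

We use two standard facts, neither of which requires completeness \cite[Ch.~IV, \S5]{KN}. First, the tangent bundle of a simply-connected Riemannian manifold is an orthogonal sum $V_0\oplus V_1\oplus\dots\oplus V_m$ of parallel distributions, where the holonomy group acts trivially on $V_0$, and irreducibly and non-trivially on each of the others; this decomposition is unique up to the order of $V_1,\dots,V_m$. Second, any orthogonal splitting of the tangent bundle into two parallel distributions comes locally from a Riemannian product.

In our case $m\ge1$, because $g$ is not flat. Put $E_2=V_m$ and $E_1=E_2^\perp$; reducibility gives $k:=\operatorname{rank}E_1\ge1$. Homotheties preserve the Levi-Civita connection, so they permute $V_1,\dots,V_m$. We replace $G$ by the stabilizer of $E_2$, which has finite index and hence is still cocompact. Let $\F_i$ be the foliation tangent to $E_i$ and $\F_i(x)$ its leaf through $x$. Each leaf carries its own manifold topology, in which it is connected. We call a function \emph{basic} if it is constant on every leaf of $\F_1$.

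A \emph{box} is an open subset of $\tilde M$ which is a Riemannian product $W_1\times W_2$ of connected manifolds tangent to $E_1$ and $E_2$ respectively. Let $R_i(x)$ be the norm of the curvature tensor of $\F_i(x)$ at $x$. In a box, $R_i$ depends only on the $i$-th coordinate; in particular, $R_2$ is basic. The connection on the bundle $E_i$ is flat exactly when $R_i\equiv0$. Since $\tilde M$ is simply-connected and $E_2$ has non-trivial holonomy, $R_2\not\equiv0$.

Write $d$ for the distance of $g$ and $B(x,s)$ for its open balls. Define the \emph{box radius} by
\begin{equation*}
\rho(x)=\sup\{s>0 \mid B(x,s)\text{ lies in a relatively compact box}\}.
\end{equation*}
We will prove two propositions.

\begin{proposition}\label{p:r}
There is a continuous basic function $r$ on $\tilde M$ such that $0<r<\rho$.
\end{proposition}

\begin{proposition}\label{p:flat}
The function $R_1$ vanishes identically.
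\end{proposition}

They imply the theorem as follows. By Proposition~\ref{p:flat} and simple connectedness, $E_1$ has a parallel orthonormal frame $X_1,\dots,X_k$. For every $y$ the ball $B(y,r(y))$ is relatively compact, so the integral curve of $X_i$ through $y$ exists for time $r(y)$ in both directions. As $r$ is constant along this curve, $X_i$ is complete.

Parallel vector fields commute and are Killing. Hence the $X_i$ generate an isometric action $(a,x)\mapsto a\cdot x$ of $\R^k$, which preserves $E_1$ and $E_2$. Their dual $1$-forms are closed, so $X_i=\operatorname{grad}t_i$ for some functions $t_i$. The submersion $t=(t_1,\dots,t_k)$ satisfies $t(a\cdot x)=t(x)+a$, and $N=t^{-1}(0)$ has tangent spaces $E_2$. The map
\begin{equation*}
\R^k\times N\to\tilde M,\qquad (a,y)\mapsto a\cdot y,
\end{equation*}
has the smooth inverse $x\mapsto\bigl(t(x),(-t(x))\cdot x\bigr)$. Its differential sends $\partial/\partial a_i$ to $X_i$ and maps $TN$ isometrically onto $E_2$, so it is an isometry. Finally, $N$ is incomplete because $\tilde M$ is, and it is irreducible and non-flat because its holonomy representation is that of $V_m$.

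Section~\ref{s:prelim} contains two lemmas. The propositions are proved in Sections~\ref{s:pf1} and~\ref{s:pf2}.

\subsection{The box radius and Lipschitz regularization}
\label{s:prelim}

We say that a function $f$ has \emph{weight} $p$ if $f\circ\phi=\lambda_\phi^{\,p}f$ for all $\phi\in G$. For example, $R_1$ and $R_2$ have weight $-2$. By cocompactness, a continuous function of weight $0$ attains its maximum and its minimum.

\begin{lemma}\label{l:rho}
{\ }
\begin{enumerate}[{\rm (a)}]
\item\label{it:lip} The function $\rho$ is positive, finite, $1$-Lipschitz and of weight $1$.
\item\label{it:curv} There is a constant $C$ such that $R_i\,\rho^2\le C$ for $i=1,2$.
\item\label{it:ess} Some $\phi\in G$ has $\lambda_\phi\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every point lies in a relatively compact box, so $\rho>0$. If $\rho(x)$ were infinite, all bounded sets would be relatively compact and $g$ would be complete. The inclusion $B(y,s-d(x,y))\subset B(x,s)$ gives $\rho(y)\ge\rho(x)-d(x,y)$. An element $\phi\in G$ maps boxes to boxes and $B(x,s)$ onto $B(\phi(x),\lambda_\phi s)$, so $\rho$ has weight $1$.

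(b) The functions $R_i\,\rho^2$ are continuous and of weight $0$.

(c) Otherwise $\rho$ has weight $0$, and so $\rho>c$ for a constant $c>0$. Then all balls of radius $c$ are relatively compact, and $g$ is complete.
\end{proof}

Let $f:\tilde M\to[0,\infty]$ be any function which is not identically $\infty$; no regularity is assumed. Its \emph{Lipschitz regularization} is
\begin{equation*}
\hat f(x)=\inf_{y\in\tilde M}\bigl(d(x,y)+f(y)\bigr).
\end{equation*}
This function is finite and $1$-Lipschitz, and it has weight $1$ if $f$ does. If $f$ equals $0$ on a set $A$ and $\infty$ elsewhere, then $\hat f=d(\cdot,A)$.

\begin{lemma}\label{l:conv}
Suppose that $f$ is basic and that $\hat f(x)<\rho(x)$. Then $\hat f$ is constant on a neighborhood of $x$ in the leaf $\F_1(x)$. In particular, this applies to the distance from a nonempty union of leaves of $\F_1$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $\hat f(x)+2\eta<\rho(x)$, and a box $W=W_1\times W_2$ containing $B(x,\hat f(x)+2\eta)$. Since $f$ is basic, on $W$ it is a function $f_2$ of the second coordinate.

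Let $z=(z_1,z_2)\in B(x,\eta)$. The number $\hat f(z)$ is the infimum of $\operatorname{length}(c)+f(c(1))$ over all piecewise smooth paths $c:[0,1]\to\tilde M$ starting at $z$. As $f\ge0$ and $\hat f(z)<\hat f(x)+\eta$, only paths of length less than $\hat f(x)+\eta$ matter, and these stay in $W$. For a path $c=(c_1,c_2)$ in $W$, replacing $c_1$ by the constant path $z_1$ does not increase the length and does not change $f(c(1))$. Therefore
\begin{equation*}
\hat f(z)=\inf\bigl\{\operatorname{length}(c_2)+f_2(c_2(1)) \bigm| c_2:[0,1]\to W_2,\ c_2(0)=z_2\bigr\},
\end{equation*}
which does not depend on $z_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:r}}
\label{s:pf1}

Put
\begin{equation*}
u(x)=\sup_{\F_1(x)}\rho\in(0,\infty],\qquad U=\{x\mid u(x)<\infty\}.
\end{equation*}
The function $u$ is basic and has weight $1$, so $U$ is a $G$-invariant union of leaves of $\F_1$. It is nonempty: if $R_2(x)\ne0$, then $\rho^2\le C/R_2(x)$ on $\F_1(x)$, by Lemma~\ref{l:rho}\eqref{it:curv} and because $R_2$ is basic.

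For $0\le\ve<1$ define
\begin{equation*}
r_\ve(x)=\inf_{y\in U}\bigl(d(x,y)+\ve u(y)\bigr).
\end{equation*}
Thus $r_0=d(\cdot,U)$, and $r_\ve$ is the regularization of $\ve u$ when $\ve>0$. All these functions are continuous and of weight $1$, and Lemma~\ref{l:conv} applies to each of them. Since $d(x,y)+\ve u(y)\ge\ve\bigl(d(x,y)+\rho(y)\bigr)\ge\ve\rho(x)$, we have $r_\ve\ge\ve\rho$.

As $\ve\downarrow0$, the continuous $G$-invariant functions $(r_\ve-r_0)/\rho$ decrease pointwise to $0$. By Dini's theorem the convergence is uniform on compact sets, and so, by cocompactness, on all of $\tilde M$. Hence we can fix $\ve>0$ such that $r:=r_\ve$ satisfies
\begin{equation}\label{eq:r}
\ve\rho\le r<r_0+\tfrac12\rho\qquad\text{on }\tilde M.
\end{equation}
Consider the open set $\Omega=\{2r_0<r\}$. On $\Omega$, inequality \eqref{eq:r} gives $r<\frac12r+\frac12\rho$, so that
\begin{equation}\label{eq:small}
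r_0<r<\rho\qquad\text{on }\Omega.
\end{equation}

Let $x\in\Omega$, and let $S$ be the set of points of $\F_1(x)$ at which $r$ and $r_0$ take the same values as at $x$. This set is closed in the leaf. It is contained in $\Omega$, so by \eqref{eq:small} and Lemma~\ref{l:conv} it is also open in the leaf. Thus $S=\F_1(x)$. Now \eqref{eq:r} shows that $\rho\le r(x)/\ve$ on $\F_1(x)$. Hence $x\in U$, and $r_0(x)=0$.

Conversely, every zero of $r_0$ lies in $\Omega$, because $r>0$. So $\Omega=\{r_0=0\}$ is open, closed and nonempty, that is, $\Omega=\tilde M$. We have seen that $r$ is constant on the leaf through any point of $\Omega$, and that $0<r<\rho$ on $\Omega$. \qed

\subsection{Proof of Proposition~\ref{p:flat}}
\label{s:pf2}

Let $r$ be given by Proposition~\ref{p:r}, and put
\begin{equation*}
\kappa(x)=\sup_{\F_1(x)}R_1.
\end{equation*}
This function has weight $-2$. It is finite, since $R_1\le C\rho^{-2}\le C\,r(x)^{-2}$ on $\F_1(x)$. It suffices to show that $\kappa$ is locally constant: a constant of weight $-2$ is zero by Lemma~\ref{l:rho}\eqref{it:ess}.

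Suppose that $d(x,x')<\min\bigl(r(x),r(x')\bigr)$, which holds for all $x'$ near $x$. Write $L=\F_1(x)$, $L'=\F_1(x')$ and $D=d(\cdot,L')$. On $L$ we have $\rho>r(x)>D(x)$. By Lemma~\ref{l:conv}, the closed subset $\{y\in L\mid D(y)=D(x)\}$ of $L$ is also open, so it is all of $L$.

Hence every $y\in L$ satisfies $d(y,L')<\rho(y)$, and some box contains both $y=(y_1,y_2)$ and a point $(y_1',y_2')$ of $L'$. The point $(y_1,y_2')$ also lies on $L'$, and $R_1(y_1,y_2')=R_1(y)$. This proves $\kappa(x)\le\kappa(x')$. Exchanging $x$ and $x'$ gives equality. \qed

\vspace{1ex}
The proof of Theorem~\ref{thm:main} is complete.

\begin{remark*}
If $g$ is real-analytic, as in \cite{MN2}, the function of Proposition~\ref{p:r} can be written down explicitly, and Section~\ref{s:pf1} may be skipped. The argument is the curvature normalization of \cite{FT,Ko}, applied also to the derivatives of the curvature; compare the analytic result of Tarquini \cite{Ta} on conformal foliations.

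Let $\mathcal R$ be the $E_2$-component of the curvature tensor. The function $|\nabla^j\mathcal R|$ is basic and has weight $-(j+2)$. The parallel distribution $E_2$ is analytic, so $\mathcal R$ is a nonzero analytic tensor field and cannot vanish to infinite order at any point. The $G$-invariant open sets $\{\nabla^j\mathcal R\ne0\}$ therefore cover $\tilde M$, and by cocompactness finitely many of them do. So for some $J$ the continuous basic function
\begin{equation*}
\sigma=\sum_{j=0}^{J}|\nabla^j\mathcal R|^{1/(j+2)}
\end{equation*}
is positive everywhere. Since $\sigma\rho$ has weight $0$, it exceeds a constant $c>0$, and one can take $r=c/\sigma$.
\end{remark*}

\end{document}
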